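# An elementary proof of the local $A_r$ inequality for Riesz potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claros proved a local $L^p(w)\to L^q(w)$ estimate for the Riesz potential with a mixed $A_r$–$A_\infty$ constant. His proof uses the sharp reverse Hölder inequality, the openness of $A_r$, the weighted weak-type maximal theorem and Marcinkiewicz interpolation. We give a short proof that uses none of these, only Hölder's and Minkowski's inequalities, Tonelli's theorem and one-variable calculus. It also gives more: the number $2^{n+1}$ in Claros's exponent can be replaced by any number larger than $1$, and by $1$ in the weak-type and Poincaré–Sobolev inequalities.

## 1. Introduction

For $0<\alpha<n$ let
$$I_\alpha f(x)=\int_{\mathbb R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy .$$
Balls are open, $\omega$ is the volume of the unit ball, and $s'=s/(s-1)$. Let $M$ be the uncentred maximal operator over balls. For a weight $w$ and $r>1$ put $\sigma=w^{1-r'}$ and
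$$[w]_{A_r}=\sup_U\frac{w(U)\,\sigma(U)^{r-1}}{|U|^r},\qquad K=[\sigma]_{A_\infty}=\sup_U\frac1{\sigma(U)}\int_U M(\sigma\chi_U),$$
where $U$ runs over all balls. The Fujii–Wilson constant $K$ is finite for $w\in A_r$. It is at least $1$, because $M(\sigma\chi_U)\ge\sigma(U)/|U|$ on $U$. For $r=1$ put $[w]_{A_1}=\|Mw/w\|_\infty$ and, by convention, $K=1$.

Throughout, $B$ is a ball of radius $R$. Functions on $B$ are extended by zero, and
$$\|f\|_{p,B}=\Big(\frac1{w(B)}\int_B|f|^pw\Big)^{1/p}.$$

### Known results

The local Sobolev and Poincaré–Sobolev inequalities for $A_p$ weights are due to Fabes, Kenig and Serapioni [FKS]. Chiarenza and Frasca [CF] gave a simpler approach through Hedberg's inequality [H]. Alberico, Cianchi and Sbordone [ACS] found the sharp power of $[w]_{A_p}$ in the underlying estimate for $I_\alpha$. Claros improved their result as follows.

**Theorem A** ([C, Theorem 2.1]). *Let $n\ge1$, $0<\alpha<n$, $1<p<n/\alpha$, $1\le r\le p$ and $w\in A_r$. Put $p_\alpha^*=np/(n-\alpha p)$ and $\tau=2^{n+1}$, and define $q$ by*
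$$\frac1p-\frac1q=\frac\alpha n\,\frac{\tau K}{1+r(\tau K-1)}.$$
*Then for every ball $B$ and every $f\in L^p(B,w)$,*
$$\|I_\alpha f\|_{q,B}\le\frac{c_n}{\alpha}\,p_\alpha^*\,(p'K)^{1/q}\,[w]_{A_r}^{1/p}\,R^\alpha\,\|f\|_{p,B}.$$

From the weak-type companion of this estimate [C, Theorem 2.3], Claros deduced a Poincaré–Sobolev inequality [C, Theorem 2.4] that settled a conjecture of Pérez and Rela [PR].

The only proof of Theorem A that I know of is the original one. It has three stages.

1. The sharp reverse Hölder inequality of Hytönen, Pérez and Rela [HPR], which rests on a Calderón–Zygmund stopping-time argument, gives $w\in A_{r-\varepsilon}$ with an explicit $\varepsilon$ when $r>1$.
2. Muckenhoupt's weak-type theorem, which rests on a covering lemma, is combined with Marcinkiewicz interpolation to bound $M$ on $L^p(w)$.
3. A weighted Hedberg inequality transfers that bound to $I_\alpha$.

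There is later work on the Poincaré–Sobolev consequences. Claros and Rela [CR] improve the exponent for nearly constant weights, again using a reverse Hölder inequality. Lorist and Wagenaar [LW] unify and simplify two-weight Poincaré–Sobolev inequalities. They sum over dyadic scales in the subcritical case, and use sparse domination and weighted bounds for sparse operators in the critical case. Claros, Pérez and Zheng [CPZ] use self-improving methods, at the price of a larger dependence on the weight.

### What is new

For $\tau>1$ define
$$d=n\Big(r-\frac{r-1}{K}\Big),\quad D=n\Big(r-\frac{r-1}{\tau K}\Big),\qquad \frac1p-\frac1Q=\frac\alpha d,\quad \frac1p-\frac1q=\frac\alpha D. \tag{1}$$
Then $n\le d\le D\le nr$, so $p<q\le Q\le p^*_\alpha$.

**Theorem 1.** *Let $n\ge1$, $0<\alpha<n$, $1\le r\le p<n/\alpha$, $w\in A_r$ and $f\in L^p(B,w)$. Put*
$$N=\frac{c_n}{\alpha}\,\frac Qp\,[w]_{A_r}^{1/p}\,R^\alpha\,\|f\|_{p,B},\qquad c_n=2n\omega\,6^n .$$

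*(a) For every $\lambda>0$,*
$$w(\{x\in B:|I_\alpha f(x)|>\lambda\})\le (N/\lambda)^Q\,w(B).$$

*(b) If $p>1$, then for every $\tau>1$,*
$$\|I_\alpha f\|_{q,B}\le(4\tau'p'K)^{1/q}\,N .$$

For $\tau=2^{n+1}$, the exponent $q$ in (1) is exactly that of Theorem A. Moreover $(4\tau')^{1/q}\le 6$ and $Q/p\le p_\alpha^*$. So (b) contains Theorem A, including the cases $r=1$ and $r=p$ and the dependence on every parameter. Part (a) contains [C, Theorem 2.3], with a strictly larger exponent when $r>1$.

The main contribution is the proof, which invokes no theorem of harmonic analysis. It rests on two observations.

* The gain in the exponent does not require higher integrability of $\sigma$. It requires only the decay of $\sigma(B(x,t))$ as $t\to0$, and this can be read directly from the definition of $K$.
* No supremum over radii is needed. It is enough to bound averages of one fixed radius, which takes only Hölder and Tonelli.

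The operator $M$ therefore appears only because it occurs in the definition of $K$.

The individual devices have classical sources. Reverse doubling of $A_\infty$ weights and the boundedness of averaging operators on $L^r(w)$ are well known in qualitative form. The differential inequality in Step 1 is the usual way to get power decay from a Hardy-type condition. In Step 3, cutting the kernel at a radius depending on the level comes from the classical proofs of the Hardy–Littlewood–Sobolev inequality ([S, Chapter V], [H]). Cutting $f$ at a height depending on the level is Marcinkiewicz's idea.

## 2. Proof of Theorem 1

### Step 1. Decay on concentric balls

**Lemma 2.** *If $r>1$, then for all $x\in\mathbb R^n$ and $0<t\le1$,*
$$\sigma(B(x,t))\le e\,t^{n/K}\,\sigma(B(x,1)).$$

*Proof.* The function $m(t)=\sigma(B(x,t))$ is continuous and nondecreasing. If $0<|y-x|=t<s$, then balls centred at $x$ with radius decreasing to $t$ show that
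$$M(\sigma\chi_{B(x,s)})(y)\ge \frac{m(t)}{\omega t^n}.$$
Integrating over $y\in B(x,s)$ in polar coordinates gives
$$H(s):=n\int_0^s m(t)\,\frac{dt}t\le K\,m(s)=\frac Kn\,sH'(s).$$
Hence $s^{-n/K}H(s)$ is nondecreasing.

Given $t\le 1$, let $s=e^{K/n}t$, so that $s^{n/K}=e\,t^{n/K}$. If $s>1$, the claim follows from $m(t)\le m(1)$. If $s\le1$, then
$$K\,m(t)=n\,m(t)\log\frac st\le H(s)\le s^{n/K}H(1)\le s^{n/K}K\,m(1).\qquad\square$$

### Step 2. Two bounds for averages

The constants $[w]_{A_r}$ and $K$ do not change when $w$ is dilated or multiplied by a positive constant. By scaling and homogeneity we may therefore assume that $f\ge0$ and
$$R=\tfrac12,\qquad w(B)=1,\qquad W\int f^pw=1,\quad\text{where } W=3^{nr}[w]_{A_r}. \tag{2}$$
In particular $B\subset B(x,1)$ for every $x\in B$.

Let $T_tg(x)$ be the Lebesgue average of a function $g\ge0$ over $B(x,t)$. We claim that, for all $t>0$,
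$$\int(T_tg)^r\,w\le W\int g^r\,w, \tag{3}$$
$$T_tf(x)\le t^{-d/p}\qquad(x\in B). \tag{4}$$

For a ball $U$, put $S(U)=\sigma(U)^{r-1}$ if $r>1$, and $S(U)=\operatorname{ess\,sup}_U w^{-1}$ if $r=1$. Then $S$ is monotone under inclusion. Hölder's inequality and the $A_r$ condition give
$$\Big(\int_Ug\Big)^r\le S(U)\int_Ug^rw,\qquad S(U)\le[w]_{A_r}\frac{|U|^r}{w(U)}. \tag{5}$$

If $y\in B(x,t)$, then $S(B(x,t))\le S(B(y,2t))$. So (5) yields
$$(T_tg(x))^r\le2^{nr}[w]_{A_r}\int_{B(x,t)}\frac{g(y)^rw(y)}{w(B(y,2t))}\,dy .$$
Integrating against $w(x)\,dx$ and using Tonelli's theorem proves (3).

For $t\le1$, Lemma 2 gives $S(B(x,t))\le e^{r-1}t^{nr-d}S(B(x,1))$. When $r=1$ we have $d=n$, and the same inequality is just monotonicity. For $x\in B$ we also have $w(B(x,1))\ge1$. So by Hölder's inequality, (5) and (2),
$$(T_tf(x))^p\le\big(T_t(f^{p/r})(x)\big)^r\le\frac{S(B(x,t))}{(\omega t^n)^r}\int f^pw\le e^{r-1}[w]_{A_r}\,t^{-d}\int f^pw\le t^{-d}.$$
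For $t>1$ we have $T_tf(x)=t^{-n}T_1f(x)\le t^{-n}\le t^{-d/p}$, since $d\le np$. This proves (4).

### Step 3. A level-set inequality

Let $k=Q/p$, and for $x\in B$ put
$$G(x)=\frac{\alpha}{k+1}\int_0^\infty t^{\alpha-1}\,T_tf(x)\,dt .$$
By Tonelli's theorem,
$$I_\alpha f=\frac{(n-\alpha)\,\omega\,(k+1)}{\alpha}\,G\le N\,G\quad\text{on }B. \tag{6}$$
The inequality holds because $k+1\le2k$, $R^\alpha\ge2^{-n}$ and, by (2), $[w]_{A_r}^{1/p}\|f\|_{p,B}\ge3^{-n}$. It remains to estimate $G$.

Fix $\lambda>0$, and set $f_\lambda=f\chi_{\{f>\lambda^k\}}$ and $\delta=\lambda^{-Q/d}$. By (1),
$$\alpha-\frac dp=-\frac dQ,\qquad \frac{\alpha Q}d=k-1,\qquad \delta^\alpha=\lambda^{1-k}.$$
Use $T_tf\le T_tf_\lambda+\lambda^k$ for $t<\delta$, and (4) for $t\ge\delta$. This gives
$$
\begin{aligned}
(k+1)G&\le\alpha\int_0^\delta t^{\alpha-1}T_tf_\lambda\,dt+\delta^\alpha\lambda^k+\frac{\alpha Q}{d}\,\delta^{-d/Q}\\
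&=\alpha\int_0^\delta t^{\alpha-1}T_tf_\lambda\,dt+k\lambda .
\end{aligned}
$$
Therefore $G\le\alpha\int_0^\delta t^{\alpha-1}T_tf_\lambda\,dt$ on the set $\{G>\lambda\}\subset B$. By Minkowski's inequality and (3), the right side has $L^r(w)$ norm at most $\delta^\alpha W^{1/r}\|f_\lambda\|_{L^r(w)}$. Thus
$$\int_{\{G>\lambda\}}G^r\,w\ \le\ W\lambda^{r-kr}\int_{\{f>\lambda^k\}}f^r\,w. \tag{7}$$

Since $r\le p$, it follows that
$$w(\{G>\lambda\})\le W\int_{\{f>\lambda^k\}}(f/\lambda^k)^r\,w\le W\int(f/\lambda^k)^p\,w=\lambda^{-Q}.$$
Together with (6), this proves (a).

### Step 4. Integration over the levels

Now let $p>1$. Put
$$a=Q-q\ge0,\qquad b=Q-kr=k(p-r)\ge0 .$$
These do not both vanish: if $b=0$, then $r>1$, so $D>d$ and $a>0$. For $\Lambda\ge1$,
$$\int_1^\Lambda\lambda^{b-a-1}\,d\lambda\le\frac{\Lambda^b}{\max(a,b)},$$
as one sees by using either $\lambda^{-a}\le1$ or $\lambda^b\le\Lambda^b$.

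Where $G>1$, we have $G^q=G^r+(q-r)\,G^r\int_1^G\lambda^{q-r-1}d\lambda$. So Tonelli's theorem, (7) and (2) give
$$
\begin{aligned}
\int_BG^qw&\le1+\int_{\{G>1\}}G^rw+(q-r)\int_1^\infty\lambda^{q-r-1}\Big(\int_{\{G>\lambda\}}G^rw\Big)d\lambda\\
&\le2+(q-r)\,W\int_{\{f>1\}}f^r\Big(\int_1^{f^{1/k}}\lambda^{b-a-1}\,d\lambda\Big)w\\
&\le2+\frac{q-r}{\max(a,b)} .
\end{aligned}\tag{8}
$$
The last line uses $r+b/k=p$.

It remains to bound the final fraction. If $r\le(p+1)/2$, then $b\ge Q/(2p')$, so the fraction is at most $2p'$.

If $r>(p+1)/2$, then $r'\le2p'$ and $a>0$. We have $p-r\le b$, $D\le nr$ and $D-d=n(r-1)/(\tau'K)$. Hence, by (1),
$$\frac{q-r}{\max(a,b)}\le1+\frac{q-p}{Q-q}=\frac{Q-p}{Q-q}=\frac pq\cdot\frac D{D-d}\le r'\tau'K\le2\tau'p'K .$$

In both cases $\int_BG^qw\le4\tau'p'K$. Together with (6), this proves (b), and hence Theorem A. $\blacksquare$

## 3. Complements

Nothing in this section is needed for the proof above.

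**The exponent $Q$.** If $r<p$, then $b>0$, and the computation (8) also applies with $q=Q$. It gives
$$\|I_\alpha f\|_{Q,B}\le\Big(\frac{3p}{p-r}\Big)^{1/Q}N.$$
In the definition of $d$, one cannot replace $K$ by $\theta K$ with a constant $\theta<1$. Indeed, for $w\equiv1$ and $r>1$ we have $K=1$, so $Q$ is already the unweighted critical exponent $p^*_\alpha$.

**Balls or cubes.** We defined the weight constants with balls, as in [C]. They are often defined with axis-parallel cubes, which can change the value of $K$ and hence of $q$. The proof covers that convention too. Read $B(x,t)$ and $|x-y|$ in the $\ell^\infty$ norm, take $\omega=2^n$, and note that the Euclidean Riesz kernel is at most $|x-y|_\infty^{\alpha-n}$. The shape of $B$ was used only through the inclusion $B\subset B(x,1)$ for $x\in B$.

**Poincaré–Sobolev inequalities.** As in [C], the weak-type bound and Maz'ya's truncation argument give a strong inequality for gradients. Write $u_E$ for the Lebesgue average of $u$ over $E$.

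**Corollary 3.** *Let $1\le r\le p<n$ and $w\in A_r$, and define $Q$ by (1) with $\alpha=1$. Then every real Lipschitz function $u$ on $B$ satisfies*
$$\|u-u_B\|_{Q,B}\le C_n\,\frac Qp\,[w]_{A_r}^{1/p}\,R\,\|\nabla u\|_{p,B}.$$

For $r=1$ we have $Q=np/(n-p)$, and this is the inequality conjectured in [PR] and proved in [C]. For $r>1$ the exponent is larger than the one in [C, Theorem 2.4].

*Proof.* We use the classical potential estimate [GT, Lemma 7.16]. It implies that if $v\in W^{1,1}(B)$ vanishes on a subset of $B$ of measure at least $|B|/2$, then
$$|v|\le C_n\,I_1(|\nabla v|\chi_B)\quad\text{a.e. on }B. \tag{9}$$

Assume $w(B)=1$. Subtract a median from $u$, so that both $u_+$ and $u_-$ vanish on at least half of $B$. Let $v$ be either of them, and for $j\in\mathbb Z$ put
$$v_j=\min\big((v-2^j)_+,2^j\big),\qquad E_j=\{2^j<v<2^{j+1}\}.$$
Then $v_j=2^j$ on $\{v>2^{j+1}\}$, and $|\nabla v_j|=|\nabla u|\chi_{E_j}$ a.e. Apply (9) to $v_j$ and then Theorem 1(a). With $L=C_n\frac Qp[w]_{A_r}^{1/p}R$ for a suitable dimensional constant $C_n$, we get
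$$\int_Bv^Qw\le4^Q\sum_j2^{jQ}\,w(\{v>2^{j+1}\})\le(4L)^Q\sum_j\Big(\int_{E_j}|\nabla u|^pw\Big)^{Q/p}\le\big(4L\|\nabla u\|_{p,B}\big)^Q.$$
The last step uses $Q\ge p$ and the disjointness of the $E_j$. Hence $\|u\|_{Q,B}\le8L\|\nabla u\|_{p,B}$.

Finally, average (9) over $B$ for $v=u_\pm$. Then apply Hölder's inequality and (5) with $g=|\nabla u|^{p/r}$. This gives
$$|u_B|\le C_nR\,|\nabla u|_B\le C_nR\,[w]_{A_r}^{1/p}\,\|\nabla u\|_{p,B}.$$
The triangle inequality completes the proof. $\square$

## References

[ACS] T. Alberico, A. Cianchi, C. Sbordone, *Fractional integrals and $A_p$-weights: a sharp estimate*, C. R. Math. Acad. Sci. Paris 347 (2009), 1265–1270.

[C] A. Claros, *Degenerate Poincaré–Sobolev inequalities via fractional integration*, J. Funct. Anal. (2025). Theorem numbers refer to the arXiv version of December 2025.

[CF] F. Chiarenza, M. Frasca, *A note on a weighted Sobolev inequality*, Proc. Amer. Math. Soc. 93 (1985), 703–704.

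[CPZ] A. Claros, C. Pérez, L. Zheng, *From generalized Poincaré to Poincaré–Sobolev inequalities via self-improving methods*, arXiv:2606.08556.

[CR] A. Claros, E. Rela, *Asymptotically sharp embedding of $A_\infty$ into $A_p$ for flat weights and applications to Poincaré–Sobolev inequalities*, arXiv:2604.25873.

[FKS] E. Fabes, C. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982), 77–116.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HPR] T. Hytönen, C. Pérez, E. Rela, *Sharp reverse Hölder property for $A_\infty$ weights on spaces of homogeneous type*, J. Funct. Anal. 263 (2012), 3883–3899.

[LW] E. Lorist, C. Wagenaar, *The two-weight fractional Poincaré–Sobolev sandwich*, arXiv:2604.08416.

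[PR] C. Pérez, E. Rela, *Degenerate Poincaré–Sobolev inequalities*, Trans. Amer. Math. Soc. 372 (2019), 6087–6133.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
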